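# Every closed almost contact manifold carries a normal generalized contact structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldi and Grandini proved that a generalized almost contact structure is normal if and only if it is strongly integrable and satisfies an exactness condition. We determine the closed manifolds on which these conditions can be met. In every odd dimension, and for every twisting 3-form, a normal structure exists if and only if the manifold is almost contact. It follows that $M\times S^1$ is generalized complex for every closed almost contact manifold $M$, and that the Porti–Rubio existence theorem for $B_3$-generalized complex structures extends to all odd dimensions.

## 1. Introduction

Let $M$ have dimension $2n+1\ge3$ and let $H$ be a closed real 3-form on $M$. Give $\mathbb TM=TM\oplus T^*M$ its standard pairing and the $H$-twisted Dorfman bracket. We use the definitions of Aldi and Grandini [AG].

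A *generalized almost contact structure* is a pair $(E,L)$. Here $E\subset\mathbb TM$ is spanned by isotropic sections $e_1,e_2$ with $\langle e_1,e_2\rangle=\frac12$, and $L\subset E^\perp\otimes\mathbb C$ is maximal isotropic with $L\cap\bar L=0$. The pair is *integrable* if one of the bundles $L\oplus\mathbb Ce_j$ is involutive, and *strongly integrable* if both are.

Let $\mathcal J$ be a translation-invariant $H$-twisted generalized complex structure on $M\times\mathbb R_t$ such that
$$\langle\mathcal J\partial_t,dt\rangle=0.\tag{1}$$
Then $e_1=\mathcal J\partial_t$ and $e_2=\mathcal J dt$ lie in $\mathbb TM$. Together with the $i$-eigenbundle of $\mathcal J$ on $E^\perp\subset\mathbb TM$, they define a pair $(E,L)$. The pairs obtained in this way are called *normal*.

### Previously known results

The main theorem of [AG, §6] says that $(E,L)$ is normal if and only if it is strongly integrable and $[e_1,e_2]$ is the projection to $E^\perp$ of an exact 1-form. It does not say on which manifolds these equations can be solved. The best existence results that I know are the following.

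* Contact forms give structures that are integrable but not strongly integrable (Poon–Wade [PW]). By Borman–Eliashberg–Murphy [BEM], closed almost contact manifolds therefore have integrable structures when $H=0$. Pal [Pa] constructs integrable structures on circle bundles over generalized complex manifolds.
* Cosymplectic structures and classical normal almost contact structures are normal [PW, AG]. Further strongly integrable or normal examples come from products with generalized complex manifolds [GT], from T-duality, and from a family on $S^3$ [AG].
* Porti and Rubio [PR] proved that every closed orientable 3-manifold has a $B_3$-generalized complex structure, which can be chosen stable. Every untwisted normal structure induces a $B_{2n+1}$-generalized complex structure (§7).

I know of no general existence theorem for strongly integrable or normal structures, nor for $B_{2n+1}$-generalized complex structures with $n\geq2$.

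### New results

**Theorem A.** *Let $M$ be a closed manifold of dimension $2n+1\geq3$ and let $H$ be any closed real 3-form on $M$. The following are equivalent.*

* *(a) $M$ is almost contact, that is, the structure group of $TM$ reduces to $U(n)\times1$.*
* *(b) $M$ has a generalized almost contact structure.*
* *(c) $(M,H)$ has an integrable one.*
* *(d) $(M,H)$ has a strongly integrable one.*
* *(e) $(M,H)$ has a normal one.*

*The structure in (e) can be taken to be the transform of a cosymplectic structure by a real 2-form, outside an arbitrarily small neighbourhood of a finite union of codimension-two submanifolds.*

So neither condition in the Aldi–Grandini criterion restricts $M$ or $[H]$. The theorem applies, for instance, to all closed oriented 3-manifolds, all closed spin$^c$ 5-manifolds, and all closed stably parallelizable manifolds of odd dimension. The exceptional set cannot be removed in general, because a closed cosymplectic manifold has $b_1>0$.

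**Corollary B.** *Take $H=0$.*

1. *If $M$ and $M'$ are closed almost contact manifolds, then $M\times S^1$ and $M\times M'$ are generalized complex.*
2. *A closed $(2n+1)$-manifold has a $B_{2n+1}$-generalized complex structure if and only if it is almost contact.*

T-duality requires invariant structures. Our construction supplies them over every integral symplectic base.

**Theorem C.** *Let $M\to Q$ be a principal circle bundle over a closed manifold, with a connection whose curvature $\omega_Q$ is symplectic. Then $(M,0)$ and its T-dual $(Q\times S^1,\ \omega_Q\wedge d\vartheta)$ carry circle-invariant normal structures that are T-dual to each other.*

These are existence statements. I do not claim that every homotopy class of generalized almost contact structures contains a normal one.

### Method

We build a complex 2-form on $M\times\mathbb R$ with logarithmic poles along Donaldson-type divisors of a contact structure (§§3–4). We then make it rotationally symmetric near the poles (§5) and use this symmetry to solve (1) (§6).

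The description of generalized complex structures by logarithmic forms comes from [CG, CKW]. The observation that $d\arg s$ approximates $k\lambda$ in the Reeb direction, for an asymptotically holomorphic function $s$, comes from the Giroux–Mohsen construction of open books [Gi].

## 2. Tools

### 2.1. Quoted theorems

**Serre's theorem** [Se]. *Every class in $H^3(M;\mathbb Z)$ has a nonzero multiple that is the pull-back of the generator under a map $M\to S^3$.*

**The existence h-principle** [BEM, Theorem 1.1]. *An almost contact structure that is contact near a closed set is homotopic, relative to that set, to a contact structure.*

Next let $(Y,\lambda)$ be a closed contact manifold with Reeb field $R$. Let $J$ be a compatible complex structure on $\xi=\ker\lambda\cong TY/\mathbb RR$. Put
$$g_k=k\big(d\lambda(\cdot,J\cdot)+\lambda^2\big),\qquad\nabla=d-ik\lambda .$$
Write $\nabla_\xi s$ for the restriction of $\nabla s$ to $\xi$, and $\bar\partial s$ for its antilinear part. A sequence $s=s^{(k)}:Y\to\mathbb C^r$ is *asymptotically holomorphic* (AH) if, in the metrics $g_k$,
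$$|s|+|\nabla s|+|\nabla^2s|=O(1),\qquad|\bar\partial s|+|\nabla\bar\partial s|=O(k^{-1/2}).$$
It is *uniformly transverse* if there is $\eta>0$ such that, for all large $k$, the map $\nabla_\xi s$ has a right inverse of norm at most $\eta^{-1}$ wherever $|s|<\eta$. This property survives adding $f$ when $\sup(|f|+|\nabla_\xi f|)$ is sufficiently small.

**The transversality theorem** ([IMP]; see also [Pr, §2.3]). *For every AH sequence $s$ and every $\varepsilon>0$ there is an AH sequence $f$ with $|f|+|\nabla_\xi f|\le\varepsilon$ such that $s+f$ is uniformly transverse.*

We also use this when $\dim Y=1$. There the conclusion is $|s+f|\geq\eta$, and the proof is elementary. In a parallel frame over an arc of bounded $g_k$-length, $s$ is a curve of bounded length. It therefore misses a ball of uniform radius with small centre. Subtract that centre times a cut-off function. Do this successively, with decreasing sizes, on two families of disjoint arcs that together cover $Y$.

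### 2.2. Logarithmic forms

Put $X=M\times\mathbb R$ and $m=n+1$. The Mukai pairing of forms on $X$ is $(\rho,\rho')=[\rho^\top\wedge\rho']_{2m}$, where $\top$ reverses products. A pure spinor $\rho$ with $(\rho,\bar\rho)\neq0$ defines a generalized almost complex structure. This structure is integrable for the $H$-twisted bracket wherever some nonvanishing multiple of $\rho$ is killed by $d+H\wedge$ [Gu].

Given smooth functions $s_1,\dots,s_N:M\to\mathbb C$, put
$$Z_j=s_j^{-1}(0),\qquad Z=\bigcup_jZ_j,\qquad X^\circ=(M\setminus Z)\times\mathbb R .$$
On $X^\circ$ write
$$x_j=\log|s_j|,\qquad\ell_j=\frac{ds_j}{s_j}=dx_j+i\,d\theta_j,\qquad x_0=t,\qquad\ell_0=dt.$$

A *log form* is a 2-form
$$\sigma=\sigma_0+\sum_{j\geq1}\ell_j\wedge\sigma_j+\sum_{1\le j<l}\sigma_{jl}\,\ell_j\wedge\ell_l$$
whose coefficients are smooth and translation-invariant on $X$. Since $\ell_j\wedge\ell_j=0$, the expression
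$$\rho_\sigma=s_1\cdots s_N\,e^\sigma$$
is polynomial in the coefficients and linear in each pair $(s_j,ds_j)$. It therefore defines a smooth form on $X$. Call $\sigma$ *nondegenerate* if $(\rho_\sigma,\bar\rho_\sigma)$ vanishes nowhere on $X$. As $M$ is compact, this is an open condition on the coefficients.

**Lemma 1.** *Let $\sigma$ be nondegenerate. Then $0$ is a regular value of each $s_j$, and $C\sigma$ is nondegenerate for all $C>0$. If moreover $d\sigma=-H$, then $\rho_\sigma$ defines an invariant $H$-twisted generalized complex structure $\mathcal J$ on $X$. In that case, writing $\sigma=B+i\omega$, the form $\omega$ is symplectic on $X^\circ$, and there*
$$\langle\mathcal Jv,\kappa\rangle=-\tfrac12\,\kappa\big(\omega^{-1}(\iota_vB)\big)\qquad(v\in TX,\ \kappa\in T^*X).\tag{2}$$

*Proof.* Along $Z_j$ the form $\rho_\sigma$ is divisible by $ds_j$, so nondegeneracy forces $ds_j\wedge d\bar s_j\ne0$ there. In particular $X^\circ$ is dense. On $X^\circ$,
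$$(\rho_\sigma,\bar\rho_\sigma)=|s_1\cdots s_N|^2\,(-2i\omega)^m/m!.$$
Hence $\omega$ is nondegenerate, and replacing $\sigma$ by $C\sigma$ multiplies the pairing by $C^m$.

The nowhere vanishing spinor $\rho_\sigma$ is pure on $X^\circ$, hence everywhere. If $d\sigma=-H$, its annihilator is involutive on $X^\circ$, hence everywhere. Over $X^\circ$ the annihilator is $\{v-\iota_v\sigma\}$. So $\mathcal J=e^{-B}\mathcal J_\omega e^B$, where $\mathcal J_\omega(v+\kappa)=-\omega^{-1}\kappa+\iota_v\omega$. This gives (2). ∎

In §§3–6 we assume that $M$ is closed and almost contact, and we prove (e).

## 3. A contact form adapted to $H$

If $H=0$, one may take $b=0$ and any contact form in the next lemma.

**Lemma 2.** *There are functions $w_1,\dots,w_b:M\to\mathbb C$, real 1-forms $\tau'_1,\dots,\tau'_b$, a contact form $\lambda$ and a compatible $J$ with the following properties.*

1. *For each $K\subset\{1,\dots,b\}$, zero is a regular value of $w_K=(w_l)_{l\in K}$. Put $Y_K=w_K^{-1}(0)$, so that $Y_\emptyset=M$.*
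2. *The form $d\tau'_l$ vanishes near $Y_{\{l\}}$, and $\sum_l d\arg w_l\wedge d\tau'_l$ is cohomologous to $H$.*
3. *A neighbourhood of $Y_K$ has a retraction $\pi_K$ onto $Y_K$ such that, in the chart $(\pi_K,w_K)$,*
$$\lambda=\lambda_K+\sum_{l\in K}|w_l|^2\,d\arg w_l,\qquad J=J_K\oplus i\ \text{ on }\ TM/\mathbb RR=\xi_K\oplus\mathbb C^K.$$
*Here $\lambda_K$ is a contact form on $Y_K$, with kernel $\xi_K$ and compatible complex structure $J_K$.*

*Proof.* On $S^3\subset\mathbb C^2$ let $\tau=\chi(|z_2|)\,d\arg z_2$, where $\chi=0$ near $0$ and $\chi=1$ near $1$. Then $d\tau=0$ near $\{z_1=0\}$, and $d\arg z_1\wedge d\tau$ has integral $\pm4\pi^2$. By Serre's theorem,
$$[H]=\sum_l c_l\,F_l^*[d\arg z_1\wedge d\tau]$$
for some real numbers $c_l$ and maps $F_l:M\to S^3$. Take the maps generic, and put $w_l=z_1\circ F_l$ and $\tau_l'=c_lF_l^*\tau$. This gives 1 and 2.

Choose the retractions by descending induction on $|K|$. We require that near each $Y_{K'}$ with $K'\supsetneq K$, the map $\pi_K$ sets the coordinates $w_l$, $l\in K$, of the $K'$-chart to zero. The requirements for $K'$ and $K''$ agree near $Y_{K'}\cap Y_{K''}=Y_{K'\cup K''}$. A germ of retraction near a closed subset of $Y_K$ extends to a neighbourhood of $Y_K$, so the induction proceeds.

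Now deform the almost contact structure one stratum at a time, again in descending order of $|K|$. Suppose it is given by a contact form of the required shape near the union $\Sigma$ of the strata already treated. Let the next stratum $Y_K$ have dimension $2d+1$. By compatibility of the charts, the structure is already a product in the $K$-chart near $\Sigma\cap Y_K$.

The space of positively oriented linear almost contact structures on $\mathbb R^{2d+1}$ is homotopy equivalent to
$$\Gamma_{d+1}=SO(2d+2)/U(d+1).$$
The fibrations $\Gamma_r\to\Gamma_{r+1}\to S^{2r}$ show that $\pi_q(\Gamma_{n+1},\Gamma_{d+1})=0$ for $q\le2d+1$. By obstruction theory we can deform the structure along $Y_K$, relative to a neighbourhood of $\Sigma$, into the sum of an almost contact structure on $Y_K$ and the standard structure on $\mathbb C^K$.

The h-principle, which is trivial for $d=0$, deforms the first summand to a contact structure, relative to a neighbourhood of $\Sigma\cap Y_K$. Choose a contact form $\lambda_K$ for it that extends the given form there. Extend these homotopies to $M$, keeping them constant near $\Sigma$. Then interpolate with the product model in a small neighbourhood of $Y_K$; this is possible because the two agree along $Y_K$.

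The last step, $K=\emptyset$, yields $\lambda$. The same induction yields $J$, because the space of compatible complex structures is contractible. ∎

**Lemma 3.** *There is an AH sequence $(s_1,\dots,s_m):M\to\mathbb C^m$ such that $s_I|_{Y_K}$ is uniformly transverse on $Y_K$, for every nonempty $I\subset\{1,\dots,m\}$ and every $K$.*

*Proof.* By property 3, AH sequences on $M$ restrict to AH sequences on $Y_K$. Conversely, let $f$ be AH on $Y_K$. Put
$$\tilde f=G\,\pi_K^*f,\qquad G=\chi(w_K)\,e^{-k|w_K|^2/2},$$
where $\chi$ is a fixed cut-off function, supported in the chart and equal to $1$ near $0$. Then
$$\nabla\tilde f=G\,\pi_K^*\nabla f-k\,G\,(\pi_K^*f)\sum_{l\in K}\bar w_l\,dw_l+e^{-k|w_K|^2/2}(\pi_K^*f)\,d\chi .$$

The last term and its derivative are exponentially small. The middle term is complex linear on $\xi$. On $\xi$, the map $d\pi_K$ differs from the complex linear projection to $\xi_K$ by the tensor $-R\otimes\sum_{l\in K}|w_l|^2d\arg w_l$. In the metric $g_k$ this tensor is $O(|w_K|)$, and its derivative is $O(k^{-1/2})$. Finally $|dw_l|_{g_k}=O(k^{-1/2})$, and $(k^{1/2}|w_K|)^rG$ is bounded for each $r$.

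The formula and its derivative therefore show that $\tilde f$ is AH and that
$$\sup\big(|\tilde f|+|\nabla_\xi\tilde f|\big)\le C\sup\big(|f|+|\nabla_{\xi_K}f|\big)+O(k^{-1/2}),$$
with $C$ independent of $f$ and $k$.

Start from $s=0$ and treat the finitely many pairs $(I,K)$ in turn. Apply the transversality theorem to $s_I|_{Y_K}$, and add the extended correction to $s_I$. Choose each $\varepsilon$ small enough to preserve the transversality already obtained. ∎

## 4. A nondegenerate log form

Put $N=m+b$ and $s_{m+l}=w_l$. Define weights $\nu_j=1$ for $1\le j\le m$, and $\nu_j=0$ for $j=0$ and for $j>m$.

Choose a real skew matrix $a=(a_{pq})_{0\le p,q\le N}$ with two properties:

* $\sum_qa_{pq}\nu_q=0$ for all $p$;
* $\operatorname{Pf}(a_S)\ne0$ for every $S\subset\{0,\dots,N\}$ of even size that does not contain all of $\{1,\dots,m\}$.

Such a matrix exists. For $1\le l\le m$, deleting row and column $l$ identifies the space of matrices with the first property with the space of all skew $N\times N$ matrices. So each of the Pfaffians in question is a nonzero polynomial on that space.

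Set $\delta=k^{-1/4}$, $\ell_0'=dt+\delta\ell_1$, and $\ell_j'=\ell_j$ for $j\geq1$. Consider the closed log form
$$\sigma=ik\,d\lambda+\delta\,dt\wedge\ell_1+\tfrac12\sum_{p,q}a_{pq}\,\ell_p'\wedge\ell_q'.\tag{3}$$

**Proposition 4.** *For large $k$, the form (3) is nondegenerate.*

*Proof.* Put
$$\beta_j=ds_j-ik\nu_js_j\lambda,\qquad\zeta=dt+i\delta k\lambda,\qquad\Omega=k\,d\lambda+\delta k\,dt\wedge\lambda .$$
Let $\gamma_j=\beta_j/s_j$ for $j\ge1$, and $\gamma_0=\zeta+\delta\gamma_1$. Then $\ell'_p=\gamma_p+ik\nu_p\lambda$ for all $p$. The first property of $a$ gives
$$\sigma=i\Omega+\delta\,dt\wedge\gamma_1+\tfrac12\sum_{p,q}a_{pq}\,\gamma_p\wedge\gamma_q.\tag{4}$$
Thus $\rho_\sigma$ is a universal polynomial in $\delta,dt,\zeta,\Omega$ and the pairs $(s_j,\beta_j)$, and it is linear in each pair.

Suppose that $(\rho_\sigma,\bar\rho_\sigma)$ vanishes over $p_k\in M$ for a sequence $k\to\infty$. Identify the tangent space of $X$ there with $\mathbb C^n\times\mathbb C$ as follows. The first factor is $(\xi,J,k\,d\lambda)$, in a unitary frame. The second is $\operatorname{span}(\partial_t,R)$, with complex coordinate $\zeta$. Then $\Omega$ is the standard Kähler form. We pass to subsequences freely.

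*Step 1: limits of the pairs.* Let $j\le m$. On $\xi$, the form $\beta_j$ is bounded and its antilinear part tends to zero. It kills $\partial_t$, and on the unit vector $R/(\delta k)$ it has size $O(k^{1/2}/\delta k)=O(k^{-1/4})$. Hence
$$(s_j,\beta_j)\longrightarrow(u_j,v_j),$$
where $u_j\in\mathbb C$ and $v_j$ is a $(1,0)$-form on $\mathbb C^n$.

Now let $j=m+l$. We may multiply the pair $(w_l,dw_l)$ at $p_k$ by a nonzero constant, since this only rescales $\rho_\sigma$. There are two cases.

* If $k^{1/2}|w_l(p_k)|\to\infty$, divide by $w_l(p_k)$. The limit is $(u_j,v_j)=(1,0)$.
* If $k^{1/2}|w_l(p_k)|$ is bounded, multiply by $k^{1/2}$. Now $p_k$ lies in the product chart of $Y_{\{l\}}$, where $dw_l$ kills $R$ and is complex linear on $\xi$. So we again get a limit $(u_j,v_j)$, with $v_j$ a $(1,0)$-form on $\mathbb C^n$.

*Step 2: the forms $v_j$ with $j\in I:=\{j\geq1:u_j=0\}$ are linearly independent.* Write $I=I'\sqcup(m+K)$ with $I'\subset\{1,\dots,m\}$. Then $w_K(p_k)=o(k^{-1/2})$. So $q_k=\pi_K(p_k)$ is defined for large $k$, and its $g_k$-distance from $p_k$ tends to zero. By the product model, the forms $v_{m+l}$, $l\in K$, are independent. Their common kernel in $\mathbb C^n$ is the limit of $\xi\cap\ker dw_K$.

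The bound on $\nabla s$ gives $s_{I'}(q_k)\to0$. By Lemma 3, the restriction of $\nabla s_{I'}$ to $\xi\cap\ker dw_K$ has a uniformly bounded right inverse at $q_k$. By the bound on $\nabla^2s$, the same holds at $p_k$. So the forms $v_j$, $j\in I'$, are independent on the common kernel. This proves Step 2. In particular $|I|\le n$.

*Step 3: the limit spinor is nonzero.* Put $u_0=1$ and $v_0=\zeta$. By (4), the rescaled spinors converge to $e^{i\Omega}\wedge\psi$, where
$$\psi=\sum_{|S|\text{ even}}\operatorname{Pf}(a_S)\Big(\prod_{p\notin S}u_p\Big)\bigwedge_{p\in S}v_p .$$
Only sets $S\supset I$ contribute. Let $u=\prod_{p\notin I}u_p$ and $v_I=\bigwedge_{j\in I}v_j$; both are nonzero.

If $|I|$ is even, the part of $\psi$ of degree $|I|$ is $\operatorname{Pf}(a_I)\,u\,v_I$. If $|I|$ is odd, the part of $\iota_{\partial_t}\psi$ of degree $|I|$ is $\operatorname{Pf}(a_{I\cup\{0\}})\,u\,v_I$. Since $|I|<m$, these Pfaffians are nonzero. Hence $\psi\ne0$.

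*Step 4: positivity.* We have $\psi=\sum_{r\text{ even}}\psi_r$, with $\psi_r$ of type $(r,0)$. Since $\psi_r^\top=(-1)^{r/2}\psi_r$,
$$i^m\big(e^{i\Omega}\psi,\overline{e^{i\Omega}\psi}\big)=i^m\big[e^{-2i\Omega}\wedge\psi^\top\wedge\bar\psi\big]_{2m}=\sum_{r\text{ even}}\frac{2^{m-r}}{(m-r)!}\,\psi_r\wedge\bar\psi_r\wedge\Omega^{m-r}.$$
Each summand is a positive multiple of $|\psi_r|^2\Omega^m$. So the limit pairing is nonzero, which contradicts the choice of the points $p_k$. ∎

## 5. Symmetry near the poles

Fix a large $k$. The form (3) can be written as
$$\sigma=i\,d\alpha+\tfrac12\sum_{p,q=0}^NA_{pq}\,\ell_p\wedge\ell_q,\tag{5}$$
with $\alpha$ a real 1-form on $M$ and $A$ a constant real skew matrix. Put $\tau_j=0$ for $j\le m$ and $\tau_{m+l}=\tau'_l$. From now on we use only two properties:

* **(N)** The form (5) is nondegenerate.
* **(H)** Each $d\tau_j$ vanishes near $Z_j$, and $H'=\sum_j d\theta_j\wedge d\tau_j$ is cohomologous to $H$.

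**Lemma 5.** *We can change $s_1,\dots,s_N$, $\alpha$ and the $\tau_l$, keeping (N) and (H), so that the following holds for every $j\geq1$.*

**(R$_j$)** *At each point of some neighbourhood of $Z_j$ there is a vector $\Theta\in TM$ with*
$$ds_j(\Theta)=is_j,\qquad ds_l(\Theta)=0\ \ (l\neq j),$$
$$\iota_\Theta d\alpha=0,\qquad\tau_l(\Theta)=0,\quad\iota_\Theta d\tau_l=0\ \ \text{for all }l.$$

*Proof.* Treat $j=1,\dots,N$ in turn. If $Z_j$ is empty there is nothing to do. Otherwise, by Lemma 1, a set $\{|s_j|<\varepsilon_0\}$ is a product of $Z_j$ with a disc, with coordinates $(y,z)$ where $z=s_j$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,\infty)$. For $\varepsilon<\varepsilon_0$ define
$$\phi(y,z)=\big(y,\ \chi(|z|/\varepsilon)\,z\big),$$
and extend $\phi$ by the identity to $M$. It is homotopic to the identity, and $d\phi$ is bounded independently of $\varepsilon$. Keep $s_j$. Replace $\alpha$, all the $\tau_l$, and the $s_l$ with $l\ne j$ by their pull-backs under $\phi$.

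*Property (N).* Write $\rho_\sigma=z\rho'+dz\wedge\rho''$, where $\rho'$ and $\rho''$ are polynomials in $dt$, $d\alpha$ and the $s_l,ds_l$ with $l\neq j$. The new spinor is
$$z\,\phi^*\rho'+dz\wedge\phi^*\rho''.$$
It is unchanged where $|z|\ge\varepsilon$. Where $|z|\le\varepsilon$, the first term is $O(\varepsilon)$ and the second is bounded.

The pairing of the second term with its conjugate contains the factor $dz\wedge d\bar z$. It therefore depends only on the restriction of $\phi^*\rho''$ to the slices $z=\text{const}$. This restriction is within $O(\varepsilon)$ of the restriction of $\rho''$ to $z=0$. So the new pairing at $(y,z)$ equals the old pairing at $(y,0)$ up to $O(\varepsilon)$. It is nonzero for small $\varepsilon$.

*Property (H).* For small $\varepsilon$, the form $d\tau_j$ vanishes on $\{|z|\le\varepsilon\}$. Each new $d\tau_l$ then vanishes near the new $Z_l$, and the new $H'$ is $\phi^*H'$.

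*Properties (R).* The vector $\partial/\partial\arg z$ satisfies (R$_j$) on $\{|z|<\varepsilon/3\}$. Suppose (R$_l$) held before, for some $l<j$. If $p$ is near the new $Z_l$, then $\phi(p)$ is near the old one. The old vector $\Theta$ at $\phi(p)$ lies in $\ker ds_j$. The map $d\phi_p$ sends $\ker ds_j$ isomorphically onto $\ker ds_j$. The preimage of $\Theta$ in $\ker ds_j$ satisfies (R$_l$) at $p$ for the new data. ∎

Next perturb $A$ slightly, so that all its principal submatrices of even size are invertible. This preserves (N), and the other properties do not involve $A$.

We now introduce the flux. The expression
$$\sigma_H=\sum_j\big(i\,\ell_j\wedge\tau_j+i\,x_j\,d\tau_j\big)=\sum_j\big(i\,d(x_j\tau_j)-d\theta_j\wedge\tau_j\big)$$
is a log form, because $x_j\,d\tau_j$ is smooth. It satisfies $d\sigma_H=H'$. Write $H=H'+dB_0$, with $B_0$ a real 2-form on $M$.

For large $C$, the form $\sigma-C^{-1}(\sigma_H+B_0)$ is nondegenerate. By Lemma 1, so is its multiple by $C$. Absorbing $C$ into $\alpha$ and $A$, we obtain a nondegenerate log form
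$$\hat\sigma=i\,d\alpha+\tfrac12\sum_{p,q} A_{pq}\,\ell_p\wedge\ell_q-\sigma_H-B_0,\qquad d\hat\sigma=-H.\tag{6}$$
It defines an invariant $H$-twisted generalized complex structure on $X$. It remains to achieve (1).

## 6. Normality

Let $V=\mathbb R^{N+1}$ and $x=(x_0,\dots,x_N):X^\circ\to V$. Define linear forms on $V$ by $\mu_p(v)=\sum_qA_{pq}v_q$. Write $\hat\sigma=B+i\omega$. From (6),
$$\iota_{\partial_t}B=d\mu_0(x).\tag{7}$$

Call a real function on an open subset of $M$ *radial* if, near each point $p$, it is a smooth function of those $x_j$, $j\ge1$, for which $s_j(p)\ne0$. Radial functions are smooth, including across $Z$. Below, "commute" refers to the Poisson bracket of $\omega$ on $X^\circ$.

At a point of $X^\circ$, a vector $\Theta$ as in (R$_j$) satisfies $\ell_q(\Theta)=i\delta_{jq}$. Hence $dx_q(\Theta)=0$ for all $q$. Since $A$ is real, (6) also gives $\iota_\Theta\omega=d\mu_j(x)$. Therefore:

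$(*)$ *Near $Z_j$, the function $\mu_j(x)$ commutes with all the $x_q$, and hence with all radial functions.*

**Lemma 6.** *There is a map $g:M\to V$ with radial components such that the components of $\Psi=x+g$ commute pairwise. We can arrange that $\mu_0(\Psi)=0$ outside any given neighbourhood of $Z$.*

*Proof.* Call a radial $V$-valued map $g$ on an open set *good* if

* (i) $\mu_j(g)=0$ near $Z_j$, for each $j\geq1$;
* (ii) the components of $x+g$ commute pairwise.

For $I\subset\{1,\dots,N\}$, let $I^c$ be its complement in $\{1,\dots,N\}$. Put
$$Z_I=\bigcap_{j\in I}Z_j,\qquad V_I=\{v\in V:v_j=0\text{ for }j\in I^c\}.$$
Thus $Z_\emptyset=M$ and $\dim V_I=|I|+1$. One of the matrices $A_I$ and $A_{I\cup\{0\}}$ is invertible, so the forms $\mu_j|_{V_I}$, $j\in I$, are independent. Hence there is a linear projection $P_I:V\to V_I$ with
$$\mu_j\circ P_I=\mu_j\qquad(j\in I).$$

Order the sets $I$ by non-increasing size. Suppose $g$ is good on a neighbourhood $O$ of the union $\Sigma$ of the strata preceding $Z_I$. We construct a good map near $\Sigma\cup Z_I$. Let $f=\prod_{j\in I^c}|s_j|$, so that $\Sigma\cap Z_I=\{f=0\}\cap Z_I$.

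*Extension.* By compactness there are $\varepsilon>0$ and a neighbourhood $O'$ of $Z_I$ with $\overline{O'}\cap\{f\le2\varepsilon\}\subset O$. Let $\chi$ be a cut-off function on $[0,\infty)$, equal to $1$ on $[0,\varepsilon]$ and supported in $[0,2\varepsilon)$. Then $\tilde g=\chi(f)g$, extended by zero, is radial and bounded on $O'$ and satisfies (i). Shrink $O'$ so that, for each $j\in I$, both $(*)$ and $\mu_j(\tilde g)=0$ hold throughout $O'$.

*Correction.* Put
$$\tilde\Psi=x+\tilde g,\qquad W=\sum_{j\in I^c}\tilde\Psi_j=\log f+O(1).$$
Choose a smooth function $\beta:\mathbb R\to[0,1]$, equal to $1$ near $-\infty$, and supported so far to the left that $\operatorname{supp}\beta(W)\subset\{f<\varepsilon\}$. Define
$$\Psi'=\beta(W)\,\tilde\Psi+\big(1-\beta(W)\big)P_I\tilde\Psi,$$
$$g'=\Psi'-x=\tilde g+\big(1-\beta(W)\big)(P_I-1)\tilde\Psi .$$

Near $\{f=0\}$ we have $g'=g$. Since $P_I-1$ kills $V_I$, the vector $(P_I-1)\tilde\Psi$ depends only on the $\tilde\Psi_j$ with $j\in I^c$, and these are radial where $f\ne0$. So $g'$ is radial on $O'$.

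Condition (i) holds for $j\in I^c$ because $g'=g$ near $Z_j$. It holds for $j\in I$ because $\mu_j\circ(P_I-1)=0$.

We check (ii) on two open sets that cover $O'$.

* On $\{f<\varepsilon\}$, the map $\Psi'$ is a smooth function of the commuting components of $x+g$.
* Off the support of $\beta(W)$, the map $\Psi'=P_I\tilde\Psi$ takes values in $V_I$, and $\mu_j(\Psi')=\mu_j(x)$ for $j\in I$. These $\mu_j$, together with one more linear form, are coordinates on $V_I$. So the components of $\Psi'$ are linear combinations of the functions $\mu_j(x)$, $j\in I$, and a single further function, which is locally a function of $x$. They commute by $(*)$.

Thus $g'$ is good. The maps $g$ and $g'$ agree near $\Sigma\cap Z_I$. After shrinking their domains, they glue to a good map near $\Sigma\cup Z_I$.

The last step, $I=\emptyset$, gives a good map on $M$. In that step $\varepsilon$ may be taken arbitrarily small. Outside $\{f<\varepsilon\}$ the map $\Psi'$ takes values in $V_\emptyset$, on which $\mu_0$ vanishes because $A_{00}=0$. ∎

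**Proof of Theorem A.** Assume (a), and take $g$ from Lemma 6. Put
$$T=\Psi_0=t+g_0,\qquad h=\mu_0(g),\qquad U=\mu_0(\Psi)=\mu_0(x)+h .$$
The functions $g_0$ and $h$ are smooth on $M$. So $dT\wedge dh$ is smooth, real, closed and invariant. Hence $\hat\sigma+dT\wedge dh$ is a nondegenerate log form with differential $-H$ and imaginary part $\omega$. Let $\mathcal J$ be the generalized complex structure it defines.

By (7), we have $\iota_{\partial_t}(B+dT\wedge dh)=dU$. Since $T$ and $U$ commute, (2) gives
$$\langle\mathcal J\partial_t,dT\rangle=-\tfrac12\,dT(\omega^{-1}dU)=0$$
on $X^\circ$, and hence on $X$. Now use $T$ as the coordinate on the factor $\mathbb R$. This change of coordinates commutes with translations, preserves $H$, and satisfies $\partial_T=\partial_t$. So (1) holds, which proves (e).

On the open set where $U$ vanishes identically, the log form is $B_M+i(\omega_M+dT\wedge\eta)$ for real forms $B_M,\omega_M,\eta$ on that part of $M$. Since $\omega$ is symplectic, $(\eta,\omega_M)$ is cosymplectic. This proves the last sentence of the theorem.

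The implication (e)⇒(d) is part of the Aldi–Grandini theorem, and (d)⇒(c)⇒(b) are trivial.

Assume (b). The bundle $L$ makes $E^\perp$ a Hermitian bundle of signature $(n,n)$. Choose a positive definite complex subbundle $C_+\subset E^\perp$ of complex rank $n$. Then $C_+\oplus\mathbb R(e_1+e_2)$ is positive definite of real rank $2n+1$. It meets $T^*M$ trivially, so it projects isomorphically onto $TM$. This proves (a). ∎

## 7. Proofs of Corollary B and Theorem C

**Proof of Corollary B.** The invariant structure $\mathcal J$ descends to $M\times S^1$. The frame $\mathcal J\partial_t,\mathcal Jdt$ of a normal structure satisfies $[e_1,e_2]=0$ [AG, §6]. The product of two strongly integrable structures with such frames is generalized complex [GT, Theorem 1]. This proves part 1.

A $B_{2n+1}$-generalized complex structure is an involutive isotropic subbundle
$$D\subset(TM\oplus\mathbb R\oplus T^*M)\otimes\mathbb C$$
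of rank $2n+1$ with $D\cap\bar D=0$. The map $v+f+\kappa\mapsto v+f(\partial_t+dt)+\kappa$ preserves pairings and brackets. It identifies sections of $TM\oplus\mathbb R\oplus T^*M$ with the invariant sections of $\mathbb TX$ orthogonal to $\partial_t-dt$.

Let $M$ be almost contact, and let $L_{\mathcal J}$ be the $i$-eigenbundle of $\mathcal J$. The real section $\partial_t-dt$ lies nowhere in $L_{\mathcal J}=L_{\mathcal J}^\perp$. Hence $D=L_{\mathcal J}\cap(\partial_t-dt)^\perp$ has rank $2n+1$. It inherits the other required properties from $L_{\mathcal J}$.

Conversely, let $D$ be given. The real line $(D+\bar D)^\perp$ is not null, since otherwise maximality would place it in $D\cap\bar D$. Its orthogonal complement has an orthogonal complex structure. As the total signature is $(2n+2,2n+1)$, this complement has signature $(2n+2,2n)$. A maximal positive complex subbundle of it projects isomorphically onto $TM\oplus\mathbb R$. So $TM\oplus\mathbb R$ is complex, and $M$ is almost contact. ∎

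**Proof of Theorem C.** Let $\lambda$ be the connection form, with fibres of period $2\pi$ and with $d\lambda$ the pull-back of $\omega_Q$. Take $b=0$, and pull $J$ back from $Q$. Functions on $M$ with $Rs=iks$ are the sections of the $k$-th power of the prequantum line bundle on $Q$. Within this class of functions, the transversality theorem of §2.1 is Auroux's theorem on $Q$ [Au, Theorem 2]. So in Lemma 3 we may take $Rs_j=iks_j$. All the $\ell_j$ and $|s_j|$ are then circle-invariant.

In Lemma 5, choose equivariant retractions onto the $Z_j$. The circle acts on the disc coordinate by rotations, so the maps $\phi$ are equivariant. We may take $\sigma_H=B_0=0$. Radial functions are invariant, so the normal structure obtained in §6 is invariant.

The form $-\lambda\wedge d\vartheta$ exhibits $(M,0)$ and $(Q\times S^1,\omega_Q\wedge d\vartheta)$ as a T-dual pair. T-duality carries invariant normal triples to invariant normal triples [AG, §8]. ∎
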